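\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lm}[equation]{Lemma}
\newtheorem{cl}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\ka}{\mathfrak k}
\newcommand{\be}{\mathfrak b}
\newcommand{\n}{\mathfrak n}
\newcommand{\te}{\mathfrak t}
\newcommand{\ce}{\mathfrak c}
\newcommand{\es}{\mathfrak s}
\newcommand{\el}{\mathfrak l}
\newcommand{\z}{\mathfrak z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\gN}{\mathfrak N}
\newcommand{\N}{\mathcal N}
\newcommand{\B}{\mathcal B}
\newcommand{\co}{\mathcal O}
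\newcommand{\BZ}{\mathbb Z}
\newcommand{\bbk}{\Bbbk}
\newcommand{\dd}{\textsl{d}}
\newcommand{\GR}[2]{\mathbf{#1}_{#2}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\spe}{Spec}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Fibres of the coadjoint quotient]{Reduced fibres and Weierstrass sections for the
coadjoint representation of $\BZ_2$-contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction}

\noindent
Let $\g$ be a semisimple Lie algebra of rank $l$ over an algebraically closed field $\bbk$ of
characteristic $0$, and let $G$ be its adjoint group. Kostant \cite{ko63} proved that the adjoint
quotient map of $\g$ is flat, that each of its fibres is the reduced closure of an orbit, and that
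these orbits are parametrised by an affine subspace of $\g$.

An involution $\sigma$ of $\g$, with eigenspaces $\g_0$ and $\g_1$, gives rise to the
{\it $\BZ_2$-contraction\/} $\ka=\g_0\ltimes\g_1$, in which $\g_1$ is an Abelian ideal. Let $G_0$ be
the identity component of the fixed point group $G^\sigma$, and let $K=G_0\ltimes\g_1$.
Panyushev \cite{p07} proposed the following extension of the first of Kostant's results.

\begin{conj}\label{conj}
$\bbk[\ka^*]^K$ is a polynomial ring, and all fibres of $\pi:\ka^*\to\spe\bbk[\ka^*]^K$ have the same
dimension.
\end{conj}

\noindent
(One may allow $\g$ to be reductive, since the centre splits off.) He proved the conjecture when
$\g_1$ contains a regular nilpotent element of $\g$ \cite[Theorems 5.2, 5.3]{p07}. For the same
pairs, he announced that the null-cone $\gN(\ka^*)=\pi^{-1}(\pi(0))$ is reduced, and observed that
it can be reducible \cite[Remarks 5.7]{p07}. For Takiff algebras, the conjecture goes back to
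Takiff and Geoffriau, see also the appendix by Eisenbud and Frenkel to \cite{mu}.

The polynomiality question was settled by Yakimova \cite{y14,y17}. The pair $(\g,\g_0)$ is called
{\it surjective\/} if the restriction map $\bbk[\g]^G\to\bbk[\g_1]^{G_0}$ is onto. By Helgason \cite{he},
this holds if and only if no indecomposable summand of the pair is among
\begin{equation}\label{four}
(\GR E6,\GR F4),\quad (\GR E6,\GR D5\dotplus\bbk),\quad (\GR E7,\GR E6\dotplus\bbk),\quad
(\GR E8,\GR E7\dotplus\GR A1).
\end{equation}
Yakimova showed that $\bbk[\ka^*]^K$ is polynomial precisely for the surjective pairs.

We extend all three results of Kostant to every surjective pair, and we find the irreducible
components of the null-cone. A {\it Weierstrass section\/} is an affine subspace of $\ka^*$ that $\pi$
maps isomorphically onto $\spe\bbk[\ka^*]^K$.

\begin{thm}\label{main}
Let $(\g,\g_0)$ be surjective, and let $c$ be the number of irreducible components of\/ $\gN(\ka^*)$.
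\begin{itemize}
\item[\sf (i)] The morphism $\pi$ is flat and all its fibres are reduced complete intersections.
Every irreducible component of every fibre contains a dense $K$-orbit.
\item[\sf (ii)] Every component of\/ $\gN(\ka^*)$ is of the form $\overline{K{\cdot}[\be,\be]}$ for a
$\sigma$-stable Borel subalgebra $\be\subset\g$, which is unique up to $G_0$-conjugacy.
\item[\sf (iii)] There are $c$ Weierstrass sections whose union meets every orbit of maximal
dimension. In particular, no fibre has more than $c$ components.
\item[\sf (iv)] If $\g$ is simple, then $c=[G^\sigma:G_0]$, apart from two series:
\[
c=n-m+2\ \text{ for } (\fsl_{n+m},\fsl_n\dotplus\fsl_m\dotplus\bbk),\ n>m;\qquad
c=4\ \text{ for } (\so_{2l},\gl_l),\ l\text{ odd}.
\]
\end{itemize}
\end{thm}

\noindent
The hypothesis cannot be weakened. If the pair is not surjective, then the homogeneous invariants
of positive degree vanish on a subvariety of codimension $<l$ (Theorem~\ref{thm:bad}). Thus each of
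the two halves of Conjecture~\ref{conj} is equivalent to surjectivity.

Part (i) is proved in Section~\ref{sect:jets}, with no case-by-case arguments beyond the known
description of the invariants. We show that even the tangent map of $\pi$ is flat. The proof uses
the jets of the nilpotent cone of $\g$, as in the work of Eisenbud and Frenkel, together with the
inversion of adjunction of Ein and Musta\c t\u a \cite{em}. A related flatness theorem for Iwahori
subalgebras is due to Bouthier, Kazhdan, and Varshavsky \cite{bkv}. Reducedness comes from the fact
that the contraction depends only on the {\it square\/} of the jet parameter.
Parts (ii) and (iii) are proved in Section~\ref{sect:borel}, and part (iv) in Section~\ref{sect:count}.
The values of $c$ are listed in the last section. For the $G_0$-module $\g_1$, results of this kind
are due to Kostant and Rallis \cite{kr} and Sekiguchi \cite{se}.

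We write $\N$ for the nilpotent cone of $\g$, $\B$ for its flag variety, and $\nu=\dim\B$, so that
$\dim\g=2\nu+l$. If $\mathfrak q\subset\g$ is $\sigma$-stable, then $\mathfrak q_j=\mathfrak q\cap\g_j$.
The sign $\dotplus$ stands for the direct sum of Lie algebras. A cocharacter and its differential
are denoted by the same letter. Simple roots are numbered as in Bourbaki.

\section{$\BZ_2$-contractions and good generating systems}\label{sect:prelim}

\noindent
The Killing form identifies $\ka^*$ with the vector space $\g$. We write $x=x_0+x_1$ for its elements,
where $x_j\in\g_j$. The group $\tilde K=G^\sigma\ltimes\g_1$ has identity component $K$. In the coadjoint
representation, $G^\sigma$ acts as it does on $\g$, while $y\in\g_1$ acts by
\[
x\mapsto x+[y,x_1].
\]
Set $A=\bbk[\ka^*]^K$ and $R=\bbk[\g_1]^{G_0}$. For any pair, $\gN(\ka^*)$ denotes the zero set of the
homogeneous elements of $A$ of positive degree, and $\gN(\g_1)=\N\cap\g_1$. These objects are
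multiplicative with respect to direct sums of pairs. An element of $\ka^*$ is {\it regular\/} if its
orbit has maximal dimension. Such elements form the open subset $\ka^*_{reg}$.

A polynomial has {\it bi-degree\/} $(a,b)$ if it is homogeneous of degree $a$ in $x_0$ and $b$ in $x_1$.
For a homogeneous $f\in\bbk[\g]^G$, the nonzero bi-homogeneous component $f^\bullet$ with the largest
$b$ belongs to $A$. Basic invariants $f_1,\dots,f_l$ of $G$ form a {\it good generating system\/} if the
polynomials $F_i=f_i^\bullet$ are algebraically independent. We write $(a_i,b_i)$ for the bi-degree of
$F_i$ and $d_i=a_i+b_i$.

\begin{thm}[Panyushev, Yakimova]\label{known} \leavevmode
\begin{itemize}
\item[\sf (i)] For any pair, $\ind\ka=\trdeg A=l$. The algebra $A$ is bi-graded, and its part of
degree $0$ in $x_0$ is $R$.
\item[\sf (ii)] A surjective pair has a good generating system. For any such system,
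$A=\bbk[F_1,\dots,F_l]$ and $\sum_i b_i=\dim\g_1$. Moreover, $x\in\ka^*_{reg}$ if and only if the
differentials $(\dd F_i)_x$ are linearly independent.
\item[\sf (iii)] For the pairs \eqref{four}, $A$ is not a polynomial ring.
\end{itemize}
\end{thm}

\noindent
See \cite[Section 2]{p07} for (i); \cite[Theorem 4.2]{p07} and \cite[Theorems 3.8, 4.5]{y14} for (ii);
and \cite{y17} for (iii). If $\sigma$ permutes two simple ideals, a good generating system consists of
the sums and differences of their corresponding basic invariants.

{\it In the rest of this section and in Sections \ref{sect:jets}--\ref{sect:count}, the pair is
surjective.} We fix a good generating system and identify $\pi$ with $(F_1,\dots,F_l):\ka^*\to\bbk^l$.
Regular orbits have dimension $2\nu$, and $\ker\dd\pi_x=\ka{\cdot}x$ for $x\in\ka^*_{reg}$.

Replacing $f_i$ with $(f_i+(-1)^{b_i}f_i\circ\sigma)/2$ does not change $F_i$. The new polynomials are
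algebraically independent and have degrees $d_i$, so they are again basic invariants. After this
replacement, all components of $f_i$ have $x_0$-degree congruent to $a_i$ modulo $2$. That is, there
are polynomials $\Phi_i$ such that
\begin{equation}\label{square}
f_i(x_1+zx_0)=z^{a_i}\Phi_i(x,z^2),\qquad \Phi_i(x,0)=F_i(x).
\end{equation}
Since $\sum_i d_i=\nu+l$, we also have
\begin{equation}\label{sum-a}
\textstyle\sum_i a_i=\nu+l-\dim\g_1=\dim\g_0-\nu .
\end{equation}

\section{Jets of the nilpotent cone and reducedness of the fibres}\label{sect:jets}

\noindent
We need the following result on singularities.

\begin{thm}[Ein--Musta\c t\u a]\label{thm:em}
Let $X$ be a normal complete intersection of codimension $r$ in a vector space $V$, and let
$W\subset X$ be a proper closed subset. Suppose that every divisor over $X$ with centre in $W$ has log
discrepancy at least $\tau\ge0$. Then, for any $m\ge1$, the $\bbk[z]/(z^m)$-points $\xi$ of $X$ with
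$\xi(0)\in W$ form a subset of codimension at least $rm+\tau$ in $V\otimes\bbk[z]/(z^m)$.
\end{thm}

\noindent
Indeed, $\mathrm{mld}(W;V,rX)=\mathrm{mld}(W;X)\ge\tau$ by \cite[Corollary 3.2]{em}. One then applies to
$(V,rX)$ the description of minimal log discrepancies by jets due to Ein, Musta\c t\u a, and Yasuda
\cite[Theorem 3.1]{em}. These results are stated over $\mathbb C$, which is enough for us because
symmetric pairs are defined over $\overline{\mathbb Q}$.

\begin{lm}\label{lm:jets}
For any $m\ge1$, the set
\[
X_m=\{\xi\in\g\otimes\bbk[z]/(z^m)\mid \xi(0)\in\g_1,\ f_1(\xi)=\dots=f_l(\xi)=0\}
\]
has codimension at least $lm+\nu$ in $\g\otimes\bbk[z]/(z^m)$.
\end{lm}

\begin{proof}
By \cite{ko63}, $\N$ is a normal complete intersection with ideal $(f_1,\dots,f_l)$. The Springer
resolution $T^*\B\to\N$ is crepant. The inverse image of $W=\gN(\g_1)$ is
\[
\Lambda=\{(\be,y)\mid y\in(\be+\g_0)^\perp\},
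\]
the union of the conormal bundles of the $G_0$-orbits in $\B$. There are finitely many such orbits, so
$\Lambda$ has codimension $\nu$ in $T^*\B$. A divisor over $\N$ with centre in $W$ is a divisor over
$T^*\B$ with centre in $\Lambda$, and its two log discrepancies agree. Over a smooth variety, the log
discrepancy is at least the codimension of the centre. Hence Theorem~\ref{thm:em} applies with
$\tau=\nu$.
\end{proof}

\begin{thm}\label{thm:tangent}
The $2l$ polynomials $F_i(x)$ and $(\dd F_i)_x(x')$ form a regular sequence in
$\bbk[\ka^*\times\ka^*]$. Hence the tangent map $T\pi:\ka^*\times\ka^*\to\bbk^{2l}$ is flat.
\end{thm}

\begin{proof}
The polynomials are homogeneous, so it suffices to show that their zero set $Z$ has codimension at
least $2l$. Fix $m\ge3+\max_i a_i$ and consider the subspace
\[
L=\{\xi\in\g\otimes\bbk[z]/(z^m)\mid\xi(0)\in\g_1\}
\]
of codimension $\dim\g_0$. Write $\xi\in L$ as $\xi_1(z)+z\xi_0(z)$ with $\xi_j(z)\in\g_j[z]$, and define
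$x,x'\in\ka^*$ by $\xi_0(z)+\xi_1(z)\equiv x+zx'\pmod{z^2}$. Then $p(\xi)=(x,x')$ is a well-defined
linear surjection $L\to\ka^*\times\ka^*$. Because the second argument of $\Phi_i$ in \eqref{square} is
$z^2$, we have
\[
f_i(\xi)\equiv z^{a_i}\bigl(F_i(x)+z\,(\dd F_i)_x(x')\bigr)\pmod{z^{a_i+2}}.
\]
Thus $p^{-1}(Z)$ is defined in $L$ by the conditions $f_i(\xi)\equiv0\pmod{z^{a_i+2}}$. It follows that
$X_m$ is cut out of the cone $p^{-1}(Z)$ by $\sum_i(m-a_i-2)$ homogeneous equations of positive
degree. Lemma~\ref{lm:jets} and Krull's theorem now give
\[
lm+\nu-\dim\g_0\ \le\ \codim_L X_m\ \le\ \codim Z+lm-\textstyle\sum_i a_i-2l .
\]
By \eqref{sum-a}, this says that $\codim Z\ge2l$.
\end{proof}

\begin{thm}\label{thm:reduced}
The morphism $\pi$ is flat and surjective. Every scheme-theoretic fibre $Y$ of $\pi$ has the following
properties.
\begin{itemize}
\item[\sf (i)] The set $Y_j=\{x\in Y\mid\rk\dd\pi_x\le l-j\}$ has codimension at least $j$ in $Y$.
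\item[\sf (ii)] $Y$ is a reduced complete intersection of dimension $2\nu$.
\item[\sf (iii)] Taking closures gives a bijection between the regular orbits in $Y$ and the
irreducible components of $Y$.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:tangent}, the homogeneous polynomials $F_i$ form a regular sequence. So $\pi$ is
flat and surjective, and $Y=\pi^{-1}(a)$ is a complete intersection of pure dimension $2\nu$. The
fibre $(T\pi)^{-1}(a,0)$ has dimension $4\nu$. It projects onto $Y$, and the fibres of this projection
over $Y_j$ have dimension at least $2\nu+j$. This proves (i).

Taking $j=1$, we see that $Y$ is generically smooth. Being Cohen--Macaulay, it is reduced. Finally,
$Y\setminus Y_1=Y\cap\ka^*_{reg}$ is dense in $Y$. It is a union of orbits of dimension $2\nu$ of the
connected group $K$, which gives (iii).
\end{proof}

\begin{cl}
The enveloping algebra $\mathcal U(\ka)$ is free over its centre. For every maximal ideal
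$\mathfrak m$ of the centre, $\mathcal U(\ka)/\mathfrak m\,\mathcal U(\ka)$ has no nonzero nilpotent
elements, and it is a domain if $c=1$.
\end{cl}

\begin{proof}
The centre is freely generated by the symmetrisations of the $F_i$. A homogeneous basis of
$\bbk[\ka^*]$ over $A$ lifts to a filtered basis of $\mathcal U(\ka)$ over the centre. Therefore the
associated graded ring of the quotient is $\bbk[\ka^*]/(F_1,\dots,F_l)$, which is reduced and has $c$
minimal primes.
\end{proof}

\begin{rmk}
By \cite{py}, the polynomials of Theorem~\ref{thm:tangent} are basic coadjoint invariants of the Takiff
algebra $\ka\otimes\bbk[z]/(z^2)$. So the symmetric algebra of this Lie algebra is also free over its
invariants. It is shown in \cite{py} that freeness can fail after one more Takiff extension.
\end{rmk}

\section{$\sigma$-stable Borel subalgebras and Weierstrass sections}\label{sect:borel}

\noindent
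Let $\be=\te\oplus\n$ be a $\sigma$-stable Borel subalgebra, where $\te$ is a $\sigma$-stable Cartan
subalgebra and $\n=[\be,\be]$. Let $T_0\subset B_0\subset G_0$ be the connected groups with Lie algebras
$\te_0\subset\be_0$. The involution permutes the set $\Pi$ of simple roots. A root $\alpha$ is
{\it compact\/} if its root space $\g^\alpha$ lies in $\g_0$. Let $\Pi_0$ be the set of compact simple roots,
and let $\Pi_1$ be a set of representatives for the $\sigma$-orbits in $\Pi\setminus\Pi_0$. Choose root
vectors $e_\alpha$ and set
\[
e_\be=e_0+e_1,\qquad e_0=\sum_{\alpha\in\Pi_0}e_\alpha,\qquad
e_1=\sum_{\alpha\in\Pi_1}(e_\alpha-\sigma e_\alpha).
\]
Let $\rho$ be the cocharacter of $T_0$ such that $\alpha(\rho)=1$ for all $\alpha\in\Pi$. It contracts
$\n$ to zero, so $\n\subset\gN(\ka^*)$. The subspace $\n\subset\ka^*$ is stable under the group
$B_K=B_0\ltimes\be_1$, which has dimension $\nu+l$.

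\begin{df}
A $\sigma$-stable Borel subalgebra $\be$ is {\it admissible\/} if $\n\cap\ka^*_{reg}\ne\varnothing$.
\end{df}

\begin{lm}\label{lm:lift}
Suppose that $x(t)\in\ka^*[[t]]$, that $x(0)$ is regular, and that $\Phi_i(x(t),t)=0$ for all $i$. Then
$\xi=x_1(z^2)+zx_0(z^2)$ is a regular nilpotent element of $\g\otimes\bbk((z))$.
\end{lm}

\begin{proof}
By \eqref{square}, $f_i(\xi)=0$. Some $l\times l$ minor of $(\partial\Phi_i/\partial x)$ is nonzero at
$(x(0),0)$, hence at $(x(z^2),z^2)$. The substitution $x\mapsto x_1+zx_0$ is invertible over $\bbk((z))$.
So the $(\dd f_i)_\xi$ are linearly independent, and $\xi$ is regular by Kostant's criterion.
\end{proof}

\begin{lm}\label{lm:normal}
If $\be$ is admissible, then $\n\cap\ka^*_{reg}=B_K{\cdot}e_\be$.
\end{lm}

\begin{proof}
If $x\in\n$ is regular, then $\dim B_K{\cdot}x\ge\dim B_K-l=\dim\n$. Hence the regular elements of $\n$
form a single $B_K$-orbit. This orbit is stable under scalars, so some one-dimensional torus of $B_K$
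acts non-trivially on the line $\bbk x$. After conjugating $x$, we may assume that there is
$\lambda\in\te_0$ with $[\lambda,x_0]=x_0$ and $[\lambda,x_1]=x_1$.

The element $x_1+zx_0\in\n[z]$ is nilpotent. By Lemma~\ref{lm:lift}, applied to the constant series
$x(t)=x$, it is regular. Therefore every simple root occurs in $x_0$ or $x_1$. It follows that
$\lambda=\rho$, and so $x\in\bigoplus_{\alpha\in\Pi}\g^\alpha$.

The space $[\te_0,e_\be]$ is spanned by the summands of $e_0$ and $e_1$. The space $[\te_1,e_1]$ is
spanned by the vectors $e_\alpha+\sigma e_\alpha$ with $\sigma\alpha\ne\alpha$. Thus the
$(T_0\ltimes\te_1)$-orbit of $e_\be$ is dense in $\bigoplus_{\alpha\in\Pi}\g^\alpha$. As this space meets
$\ka^*_{reg}$, the element $e_\be$ is regular.
\end{proof}

\begin{thm}\label{thm:comp}
The map $\be\mapsto\overline{K{\cdot}\n}=\overline{K{\cdot}e_\be}$ is a bijection between the
$G_0$-conjugacy classes of admissible Borel subalgebras and the irreducible components of\/
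$\gN(\ka^*)$.
\end{thm}

\begin{proof}
The map is well defined by Lemma~\ref{lm:normal} and Theorem~\ref{thm:reduced}.

(a) {\it Surjectivity.} Let $x\in\gN(\ka^*)$ be regular. By Hensel's lemma, there is a series $x(t)$ as
in Lemma~\ref{lm:lift} with $x(0)=x$. The corresponding element $\xi$ lies in a unique Borel subalgebra.
This is a $\bbk((z))$-point $\beta$ of $\B$, and it extends to a $\bbk[[z]]$-point because $\B$ is complete.
As $T^*\B$ is closed in $\B\times\g$, the pair $(\beta,\xi)$ is a $\bbk[[z]]$-point of $T^*\B$.

Since $\sigma\xi(-z)=-\xi(z)$, uniqueness gives $\sigma\beta(-z)=\beta(z)$. Therefore $\be=\beta(0)$ is
$\sigma$-stable, and the tangent vector $\beta'(0)\in\g/\be$ is represented by some $y\in\g_1$. Modulo
$z^2$, the element
\[
\exp(-z\ad y)\,\xi\equiv x_1+z(x_0-[y,x_1])
\]
belongs to $\n+z\n$. Hence $x-[y,x_1]\in\n\cap K{\cdot}x$.

(b) {\it Injectivity.} Let $\be$ be admissible, $e=e_\be$, and let $M\subset K$ be the stabiliser of the
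line $\bbk e$. Its Lie algebra is $\bbk\rho\oplus\ka_e$. The stabiliser $\ka_e$ is spanned by the vectors
$(\dd F_i)_e$, which have $\rho$-weights $d_i-1>0$. So the image of $\rho$ is a maximal torus of $M$.

Suppose that $e=g{\cdot}e_{\be'}$ with $g\in K$, and let $\rho'$ be the cocharacter attached to $\be'$.
Then $g\rho'g^{-1}$ is a cocharacter of $M$ acting on $e$ with weight $1$, hence it is $M$-conjugate to
$\rho$. Applying the projection $K\to G_0$, we see that $\rho$ and $\rho'$ are $G_0$-conjugate. Then so
are $\be$ and $\be'$, which are the sums of their non-negative weight spaces.
\end{proof}

With the elements $e_\be$ at hand, Kostant's construction of a section applies (cf.\ the adapted pairs
of \cite{js}). To see that the sections meet all regular orbits, we use the asymptotic cones of Borho
and Kraft \cite{bk}.

\begin{thm}\label{thm:section}
For an admissible $\be$, let $V_\be$ be a $\rho$-stable complement to $\ka{\cdot}e_\be$ in $\ka^*$. Then
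$S_\be=e_\be+V_\be$ is a Weierstrass section. If $\be_1,\dots,\be_c$ represent the admissible classes, then
$\ka^*_{reg}=\bigcup_{j=1}^c K{\cdot}S_{\be_j}$. Consequently, every fibre of $\pi$ has at most $c$
irreducible components.
\end{thm}

\begin{proof}
The action $s\ast x=s\,\rho(s)^{-1}x$ of $\bbk^\times$ fixes $e_\be$ and preserves $S_\be$, and
$F_i(s\ast x)=s^{d_i}F_i(x)$. The differential of $\pi$ at $e_\be$ maps $V_\be$ isomorphically onto
$\bbk^l$, so the weights of $V_\be$ are the $d_i$. Thus $A\to\bbk[S_\be]$ is a homomorphism of positively
graded polynomial rings that is bijective on the cotangent spaces at the origin. It is therefore an
isomorphism.

It follows that $S_\be\subset\ka^*_{reg}$ and that $\ka^*=\ka{\cdot}x\oplus V_\be$ for all $x\in S_\be$.
Hence $K{\cdot}S_\be$ is open. It is also stable under $\bbk^\times$.

Let $\co$ be a regular orbit. If $\pi(\co)=0$, then $\co$ contains some $e_{\be_j}$. Otherwise, choose $i$
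with $F_i\vert_\co\ne0$. The cone $C=\overline{\bbk^\times\co}$ has dimension $2\nu+1$, and $\pi(C)$ lies
in the union of $0$ and the weighted $\bbk^\times$-orbit of $\pi(\co)$. So $C\cap\{F_i=0\}$ is a subvariety
of $\gN(\ka^*)$ of dimension $2\nu$, and it contains some $e_{\be_j}$. The open set $K{\cdot}S_{\be_j}$ then
meets $\bbk^\times\co$, hence contains $\co$.

The last assertion holds because each section meets each fibre once.
\end{proof}

\section{Counting the components of the null-cone}\label{sect:count}

\noindent
We regard $\Pi_0$ as a subset of the Dynkin diagram of $\g$ and call it the {\it type\/} of $\be$.

\begin{lm}\label{lm:type}
The $\sigma$-stable Borel subalgebras of a given type, if there are any, form one $G^\sigma$-orbit,
which splits into $[G^\sigma:G_0]$ orbits of $G_0$. Hence $c=w\,[G^\sigma:G_0]$, where $w\ge1$ is the
number of types of admissible Borel subalgebras.
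\end{lm}

\begin{proof}
The permutation of the diagram induced by $\sigma$ does not depend on $\be$. One can choose simple
root vectors so that $\sigma e_\alpha=e_{\sigma\alpha}$ if $\alpha\in\Pi_0$ or $\sigma\alpha\ne\alpha$, and
$\sigma e_\alpha=-e_\alpha$ otherwise. Given two such pinnings of the same type, the unique element of
$G$ that takes one to the other commutes with $\sigma$.

The stabiliser of $\be$ in $G^\sigma$ is connected, because $\sigma$ permutes the basis $\Pi$ of the
character lattice of the maximal torus. Finally, $G^\sigma$ acts on $\ka$ by automorphisms and
therefore preserves admissibility.
\end{proof}

Define a cocharacter $h$ of $T_0$ by $\alpha(h)=0$ for $\alpha\in\Pi_0$ and $\alpha(h)=1$ for
$\alpha\in\Pi\setminus\Pi_0$. Let $\g(j)$ be its weight spaces in $\g$, and let $P_0(v)$ and $P_1(v)$ be its
characters on $\g_0$ and $\g_1$. Both are invariant under $v\mapsto v^{-1}$.

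\begin{prop}\label{prop:char}
If $\be$ is admissible, then
\[
P_1(v)=\sum_{i=1}^l\frac{v^{b_i}-v^{-b_i}}{v-v^{-1}} .
\]
In particular, $P_1$ is the same for all admissible $\be$, and the largest weight of $h$ on $\g_1\ne0$
is $\delta=\max_i b_i-1$. If $\g$ is simple and $\sigma\ne\mathrm{id}$ is inner, then $\dim\g(1)=l$.
\end{prop}

\begin{proof}
Let $v\in\bbk^\times$ act on $\ka$ as $h(v)$ followed by multiplication of $\g_1$ by $v$. This is an
action by automorphisms, with character $P_0+vP_1$. The dual action fixes $e=e_\be$. The basis vector
$(\dd F_i)_e$ of $\ka_e$ has weight $b_i$. Since $\ka/\ka_e$ carries an invariant symplectic form, its
character $P_0+vP_1-\sum_i v^{b_i}$ is invariant under $v\mapsto v^{-1}$. This is the required formula.

If $\sigma$ is inner, then $\sigma=h(-1)$, so $\g_1=\bigoplus_{j\text{ odd}}\g(j)$, and all $b_i$ are even.
If, moreover, $\g$ is simple and $\g_1\ne0$, then $b_i>0$. Indeed, an invariant that does not depend on
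$x_1$ is unchanged by translations along $[\g_1,\g_1]=\g_0$. So each summand contributes $1$ to the
coefficient of $v$.
\end{proof}

We also need a sufficient condition. If $\sigma$ is inner, then $e_\be$ is a regular nilpotent element
of $\g$. Its centraliser in $\g$ has a basis formed by the gradients $v_i$ of the $f_i$ at $e_\be$, and
$v_i$ is a sum of root vectors of height $d_i-1$.

\begin{lm}\label{lm:suff}
Suppose that $\sigma$ is inner and the $d_i$ are distinct. Let $\beta_i$ be the maximum of
$2\lceil\gamma(h)/2\rceil$ over the roots $\gamma$ occurring in $v_i$. If $\sum_i\beta_i\ge\dim\g_1$, then
$\be$ is admissible.
\end{lm}

\begin{proof}
Let $y_\mu$ be the coordinate function of the root space $\g^\mu$, and let
$\gamma=\sum_{\alpha\in\Pi}n_\alpha\alpha$ occur in $v_i$. The only monomial of weight zero with a
nonzero derivative at $e_\be$ along $\g^{-\gamma}$ is $y_{-\gamma}\prod y_\alpha^{n_\alpha}$. So this monomial
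occurs in $f_i$. Its degree in $x_1$ is $2\lceil\gamma(h)/2\rceil$, whence $\beta_i\le b_i$.

As $\sum_i b_i=\dim\g_1$, the assumption forces $\beta_i=b_i$ for all $i$. Thus one of these monomials
occurs in $F_i$, and $(\dd F_i)_{e_\be}\ne0$. These differentials have distinct $\rho$-weights, so they are
linearly independent.
\end{proof}

\begin{thm}\label{thm:count}
Let $\g$ be simple. For $(\fsl_{n+m},\fsl_n\dotplus\fsl_m\dotplus\bbk)$ with $n\ge m\ge1$, one has
$c=n-m+2$. For $(\so_{2l},\gl_l)$, one has $c=2$ if $l$ is even and $c=4$ if $l$ is odd. For all other
surjective pairs, $w=1$.
\end{thm}

\begin{proof}
We go through the list of involutions. Unless stated otherwise, $\be$ is admissible. We use the
following identity for positive integers $r_0,\dots,r_q$, $q\ge1$:
\begin{equation}\label{runs}
\sum_{j<q}r_jr_{j+1}-\sum_{j\le q}r_j+1=\sum_{j<q}(r_j-1)(r_{j+1}-1)+\sum_{0<j<q}(r_j-1).
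\end{equation}
It shows that the left-hand side is non-negative, and that it can vanish only if
$r_1=\dots=r_{q-1}=1$. In the classical cases, $V$ is the standard module.

\smallskip
(1) {\it The pairs such that $\g_1$ contains a Cartan subalgebra, and
$(\GR E6,\GR A5\dotplus\GR A1)$.} Here $R$ has a basic invariant whose degree is the Coxeter number of
$\g$. So $\delta$ is the height of the highest root, which forces $\Pi_0=\varnothing$.

\smallskip
(2) $(\fsl_{2n},\fsp_{2n})$. Only one simple root is fixed by $\sigma$. The two possibilities for $\Pi_0$
give the two classes of outer involutions. Hence only one type occurs.

\smallskip
(3) $(\fsl_{n+m},\fsl_n\dotplus\fsl_m\dotplus\bbk)$. The $G_0$-classes of $\sigma$-stable flags in $V$
correspond to words with $n$ pluses and $m$ minuses. Let $r_0,\dots,r_q$ be the lengths of the maximal
blocks of equal signs. Then $\dim\g(1)=\sum r_jr_{j+1}$ and $l=\sum r_j-1$. By \eqref{runs}, the interior
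blocks have length $1$.

By \cite[Theorem 4.5]{p07}, the basic invariant of degree $d$ has $x_1$-degree
$2\min(\lfloor d/2\rfloor,m)$. Hence $q\ge\delta=2m-1$. There are thus at least $m$ blocks of minuses, so
each has length $1$. The word is therefore
\[
+^{j}\,(-+)^{m-1}-\,+^{\,n-m+1-j},\qquad 0\le j\le n-m+1 .
\]
Conversely, for such a word $\Pi\setminus\Pi_0$ is a connected string of $2m-1$ or $2m$ roots. The
vector $v_i$ is proportional to $e_\be^{\,d_i-1}$, which involves all roots of height $d_i-1$. So
$\beta_i=2\min(\lfloor d_i/2\rfloor,m)=b_i$, and Lemma~\ref{lm:suff} applies. Thus $c=n-m+2$.

\smallskip
(4) {\it $\g=\so(V)$ or $\fsp(V)$, and $\sigma$ is inner and is given by an orthogonal decomposition
$V=V_+\oplus V_-$.} In type $\mathbf C$, the root $\alpha_l$ is compact. In type $\mathbf D$, either both or
neither of $\alpha_{l-1},\alpha_l$ are compact. So in all types the weights of $h$ on $V$ are the integers
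$j$ with $|j|\le q$, with some multiplicities $r_{|j|}\ge1$. We have
\[
\dim\g(1)=\textstyle\sum_{j<q}r_jr_{j+1},\qquad l=\lfloor r_0/2\rfloor+r_1+\dots+r_q,\qquad\delta=2q-1 .
\]
The left-hand side of \eqref{runs} equals $1-\lceil r_0/2\rceil$. Hence $r_0\le2$ and
$r_1=\dots=r_{q-1}=1$. Now $\delta$ determines $q$, and $\dim V$ determines $r_0$ and $r_q$. So the type
is unique.

\smallskip
(5) {\it $\g=\so(V_+\oplus V_-)$, where $\dim V_\pm$ are odd.} The zero weight space of $\te_0$ in $V$ is
the sum of a line in $V_+$ and a line in $V_-$. For $i\le l-2$, the weight vectors of $\varepsilon_i$ and
$\varepsilon_{i+1}$ lie in the same summand if and only if $\alpha_i(h)=0$. Hence the characters of $h$ on
the two summands are $1+E$ and $1+O$, where $E$ has only even exponents and $O$ only odd ones. Then
$P_1=(1+E)(1+O)$ has even part $1+E$. So $P_1$ determines $E$ and $O$, and thereby the type.

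\smallskip
(6) $(\so_{2l},\gl_l)$. In view of (3), we may assume that $l\ge4$. Here $V=U\oplus U^*$ and
$\g_1=\wedge^2U\oplus\wedge^2U^*$. Exactly one of $\alpha_{l-1},\alpha_l$ is compact, and we number them so
that it is $\alpha_l$. The weights of $h$ on $V$ are $\pm(j+\frac12)$, $0\le j\le q$, with multiplicities
$r_j$, where $r_0\ge2$ and $\sum r_j=l$. We have
\[
l=\dim\g(1)=\tbinom{r_0}{2}+\textstyle\sum_{j<q}r_jr_{j+1}.
\]
This gives $q\ge1$ and, by \eqref{runs}, $r_0=2$ and $r_1=\dots=r_{q-1}=1$. Thus
$\Pi_0=\{\alpha_1,\dots,\alpha_{r-1},\alpha_l\}$, where $r=r_q\le l-2$.

The $G_0$-classes of $\sigma$-stable isotropic flags of length $l-1$ correspond to words of length $l-1$
in the letters $U,U^*$. Each value of $r$ determines such a word up to interchanging the letters. So it
gives exactly two classes, and they are exchanged by an automorphism of the pair. It remains to find
the admissible values of $r$.

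Since $\gN(\g_1)\subset\gN(\ka^*)$, Theorem~\ref{thm:comp} shows that $\gN(\g_1)$ is the union of the sets
$\overline{G_0{\cdot}e_1}$ over the admissible $\be$. The element $e_1$ is regular nilpotent in a Levi
subalgebra of type $\GR A{l-r}$, so $e_1^{\,l-1}\ne0$ on $V$ if and only if $r=1$. Hence $r=1$ is
admissible. The largest weight of $h$ on $\g_1$ is $2l-5$ for $r=1$ and $2l-2r-1$ for $r\ge2$. This
excludes $r\ge3$.

Let $l$ be even. For $r=1$, the weights $u_i$ of $h$ on $U$ (or $U^*$) are $\frac12$ and
$(-1)^j(j+\frac12)$, $0\le j\le l-2$. Their sum is $l/2$. Passing to $r=2$ replaces $l-\frac32$ with
$-(l-\frac52)$, which lowers both $\sum u_i$ and $\sum u_i^2$ by $2l-4$. The trace of $h^2$ on $\wedge^2U$
equals $(l-2)\sum u_i^2+(\sum u_i)^2$, so it drops by $4l-8$. Hence $P_1$ changes, $r=2$ is not
admissible, and $c=2$.

Let $l$ be odd, and let $\be$ be any $\sigma$-stable Borel subalgebra with $r=2$. The $d_i$ are distinct.
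Up to scalars, the $v_i$ are the powers $e_\be^{\,p}$, $p=1,3,\dots,2l-3$, and one vector of height $l-1$.
The power $e_\be^{\,p}$ involves all roots of height $p$, and the last vector involves
$\varepsilon_1\pm\varepsilon_l$. We estimate the numbers $\beta_i$.
\begin{itemize}
\item For $p\le l-2$, the root $\varepsilon_2-\varepsilon_{p+2}$ gives $\beta_i\ge p+1$.
\item For $p\ge l$, every root $\gamma$ of height $p$ has $\gamma(h)\ge p-2$, so $\beta_i\ge p-1$.
\item For the last vector, $(\varepsilon_1-\varepsilon_l)(h)=l-2$, so $\beta_i\ge l-1$.
\end{itemize}
The first two cases occur equally often. Hence $\sum\beta_i\ge\sum(d_i-1)=l(l-1)=\dim\g_1$. By
Lemma~\ref{lm:suff}, $r=2$ is admissible, and $c=4$.

\smallskip
(7) $(\GR F4,\GR B4)$. All long roots are compact, so $\Pi\setminus\Pi_0$ is $\{\alpha_3\}$, $\{\alpha_4\}$, or
$\{\alpha_3,\alpha_4\}$. Then $\dim\g(1)$ equals $6$, $8$, or $4$, respectively. Only the last case is possible.

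\smallskip
(8) $(\GR E7,\GR D6\dotplus\GR A1)$. By \cite[Section 4]{y14}, the $b_i$ are $2,6,8,8,12,12,16$. Hence
$\delta=15$, $\dim\g(15)=1$, $\dim\g(11)=3$, and $\dim\g(1)=7$. The roots of height at least $11$ are
\begin{gather*}
2234321,\quad 1234321,\quad 1224321,\quad 1223321,\quad 1223221,\quad 1123321,\\
1223211,\quad 1123221,\quad 1223210,\quad 1123211,\quad 1122221 .
\end{gather*}
As $\delta=15$, the set $\Pi_0$ is one of $\{\alpha_1\}$, $\{\alpha_2\}$, $\{\alpha_6\}$, $\{\alpha_7\}$. The
first three give $\dim\g(15)=2$, $\dim\g(11)=2$, and $\dim\g(1)=8$, respectively. Hence
$\Pi_0=\{\alpha_7\}$.
\end{proof}

In case (3) with $n=m$ and in case (6) with $l$ even, $[G^\sigma:G_0]=2$, so that again $w=1$. This
completes the proof of Theorem~\ref{main}. The two series with $w>1$ are exactly the classical
Hermitian symmetric pairs of non-tube type. Outside these series, Kostant's parametrisation of the
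regular orbits holds for the group $\tilde K$.

\begin{cl}
Suppose that $(\g,\g_0)$ is surjective and has no Hermitian summand of non-tube type. Then every
fibre of $\pi$ is the closure of one $\tilde K$-orbit, and each section $S_\be$ meets every regular
$\tilde K$-orbit in exactly one point.
\end{cl}

\begin{proof}
If $\sigma$ permutes two simple ideals or is trivial on one, then only one type occurs for that summand.
So $w=1$, and the sections in Theorem~\ref{thm:section} can be taken to be $G^\sigma$-translates of
$S_\be$. The $F_i$ are $G^\sigma$-invariant, being bi-homogeneous components of $G$-invariants. Now apply
Theorems \ref{thm:reduced} and \ref{thm:section}.
\end{proof}

\begin{rmk}
For $(\gl_{2n+1},\gl_n\dotplus\gl_{n+1})$ we obtain three components, whereas two are reported in
\cite[Remarks 5.7]{p07}. The case $n=1$ can be checked directly. Apart from the vanishing of the trace,
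the equations of $\gN(\ka^*)$ are $uv=uXv=0$, where $X\in\gl_2$, $u$ is a row, and $v$ is a column. The
components are $\{u=0\}$, $\{v=0\}$, and the closure of the remaining part.
\end{rmk}

\section{The four non-surjective pairs}\label{sect:bad}

\noindent
In this section, the pair is not assumed to be surjective. Let $\ce\subset\g_1$ be a Cartan subspace
and $\es$ its centraliser in $\g_0$. As $K{\cdot}(\es\oplus\ce)$ is dense in $\ka^*$, restriction embeds $A$
in $\bbk[\es]^\es\otimes\bbk[\ce]$. We have $G^\sigma=G_0{\cdot}Z_{G^\sigma}(\ce)$, and the connected group
$Z_G(\ce)$ acts trivially on $\bbk[\es]^\es\otimes\bbk[\ce]$. Hence $A=\bbk[\ka^*]^{\tilde K}$.

Let $\xi\in\ce$, and let $\el$ be its centraliser in $\g$. Write $A(\el)$ and $R(\el)$ for the analogues of
$A$ and $R$ for the pair $(\el,\el_0)$. By the same argument, $A(\el)$ is fixed pointwise by the stabiliser
$Q$ of $\xi$ in $G^\sigma$. Let $\co_\xi$ be the local ring of $\ce$ at $\xi$. For generic $\xi$, the next
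lemma is close to \cite[Theorem 2.8]{y17}.

\begin{lm}\label{lm:slice}
Restriction to $\el$ induces an isomorphism $A\otimes_R\co_\xi\simeq A(\el)\otimes_{R(\el)}\co_\xi$.
\end{lm}

\begin{proof}
Apply Luna's slice theorem \cite{lu} to the decomposition $\g_1=[\g_0,\xi]\oplus\el_1$. It gives a
principal open neighbourhood $\Omega\subset\el_1$ of $\xi$, defined by a $Q$-invariant, such that
$R'=\bbk[\Omega]^Q$ is \'etale over $R$ and
\[
\ka^*\times_{\spe R}\spe R'\simeq G^\sigma\times^Q(\g_0\times\Omega).
\]
We may assume that $\ad x_1$ is invertible on $\el^\perp$ for all $x_1\in\Omega$. Then
$[\g_1,x_1]=(\g_0\cap\el^\perp)\oplus[\el_1,x_1]$.

Invariants commute with flat base change. So $A\otimes_RR'$ consists of the $Q$-invariant functions on
$\g_0\times\Omega$ that are unchanged when $x_0$ is translated along $[\g_1,x_1]$. These are the
$(Q\ltimes\el_1)$-invariant functions on $\el_0\times\Omega$, which form $A(\el)\otimes_{R(\el)}R'$. It remains
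to tensor with $\co_\xi$ over $R'$.
\end{proof}

Let $A_a$ be the part of $A$ of degree $a$ in $x_0$. It is a submodule of a module of covariants, hence
finitely generated over $R$. Lemma~\ref{lm:slice}, for generic $\xi$, shows that its rank is
$\dim\bbk[\es]^\es_a$.

\begin{thm}\label{thm:bad}
If $(\g,\g_0)$ is not surjective, then $\codim\gN(\ka^*)<l$.
\end{thm}

\begin{proof}
Choose finitely many homogeneous invariants defining $\gN(\ka^*)$, and a homogeneous system of
parameters $u_1,u_2,\dots$ in the algebra they generate. There are at most $l$ parameters, and they also
define $\gN(\ka^*)$. So $\codim\gN(\ka^*)\le l$ for every pair, and it suffices to treat the pairs
\eqref{four}. Assume that equality holds for one of them. We show that $A$ is then a polynomial ring,
contrary to Theorem~\ref{known}(iii).

(a) Choose an $l$-dimensional subspace $E\subset\ka^*$ with $E\cap\gN(\ka^*)=\{0\}$. Then $\bbk[E]$ is a
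finite extension of $\bbk[u_1,\dots,u_l]$. As the domain $A$ is algebraic over the latter ring, the
restriction $A\to\bbk[E]$ is injective. Since $A$ is integrally closed, the normalised trace maps $\bbk[E]$
onto $A$. Thus $A$ is a direct summand of the $A$-module $\bbk[\ka^*]$.

By \cite{kr}, $\bbk[\g_1]$ is free over $R$, the augmentation ideal $R_+$ generates the ideal of
$\gN(\g_1)$, and $G^\sigma$ has a dense orbit in $\gN(\g_1)$. It follows that each $A_a$ is a free
$R$-module, and that $\bar A=A/R_+A$ embeds in $\bbk[\g_0\times\gN(\g_1)]^{G^\sigma}$. Therefore
{\it $\bar A$ is a domain and $\dim\bar A_a=\dim\bbk[\es]^\es_a$}.

(b) For $(\GR E6,\GR D5\dotplus\bbk)$ we have $\es\simeq\gl_4$, and for the other three pairs
$\es\simeq\so_8$. Let $\phi_1,\dots,\phi_4$ be basic invariants of $\es$, of degrees $1,2,3,4$ or $2,4,4,6$,
respectively. We claim that there are bi-homogeneous $H_j\in A_{\deg\phi_j}$ whose monomials give a basis
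of $\bar A_a$ for every $a\le\deg\phi_4$.

Let $\es\simeq\so_8$. Take a basis $H_1$ of $\bar A_2$. Complete $H_1^2$ to a basis of $\bar A_4$ by
$H_2,H_3$. Then complete $H_1^3,H_1H_2,H_1H_3$ to a basis of $\bar A_6$ by $H_4$. This is possible because
multiplication by $H_1$ is injective on $\bar A$.

Let $\es\simeq\gl_4$. The same procedure gives $H_1,H_2,H_3$, and we compute their bi-degrees. For
$j\le3$, let $p_j\in\bbk[\ce]$ be the coefficient of $\phi_j$ in
$H_j\vert_{\es\oplus\ce}\in\bbk[\ce][\phi_1,\dots,\phi_4]$. By Nakayama's lemma, $A_j$ is spanned over $R$ by
$H_j$ and by products of the $H_i$ with $i<j$. So $p_j$ generates the same ideal of $\bbk[\ce]$ as the
coefficients of $\phi_j$ in all elements of $A_j$. By Lemma~\ref{lm:slice}, this ideal can be computed
near $\xi$ from $A(\el)$. In particular, $p_j$ has no zeros outside the root hyperplanes.

The restricted root system is $\mathbf{BC}_2$, so there are four hyperplanes. The Satake diagram shows
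that, at a generic point of a hyperplane, the semisimple part of $(\el,\el_0)$ is as follows.
\begin{itemize}
\item For two hyperplanes it is $(\fsl_6,\gl_5)$. By \cite[Theorem 4.5]{p07}, $A(\el)$ is generated over
$R(\el)$ by elements of bi-degrees $(1,2),(2,2),(3,2),(4,2)$.
\item For the other two it is $(\so_8,\so_7)$. By \cite[Theorem 4.4]{p07}, the bi-degrees are
$(1,0),(2,2),(3,1),(4,2)$, where the first generator comes from the centre of $\el$.
\end{itemize}
If such a generator has bi-degree $(j,b)$, then its coefficient of $\phi_j$ is a nonzero multiple of the
$b$-th power of the equation of the hyperplane. Summing over the hyperplanes, we find that $H_1,H_2,H_3$
have bi-degrees $(1,4),(2,8),(3,6)$.

The elements $H_1^4,H_1^2H_2,H_2^2$ have bi-degree $(4,16)$. They are linearly independent in the domain
$\bar A$, since a binary form in $H_1^2$ and $H_2$ splits into linear factors. The element $H_1H_3$ is
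nonzero and has bi-degree $(4,10)$. So these four monomials are linearly independent, and we can
complete them to a basis of $\bar A_4$ by some $H_4$. This proves the claim.

(c) Consider the homomorphism $\psi:R[t_1,\dots,t_4]\to A$, $t_j\mapsto H_j$. In each $x_0$-degree $a$, it
is a map $\psi_a$ between free $R$-modules of the same rank. By (b), $\psi_a$ is bijective for
$a\le\deg\phi_4$.

Let $\xi\in\ce$ lie on at most one root hyperplane. Then the semisimple part of $(\el,\el_0)$ has rank at
most $1$. It is surjective, because the pairs \eqref{four} have rank at least $2$. So $A(\el)$ is a
polynomial ring over $R(\el)$ with bi-homogeneous generators. Comparing ranks, we see that their
$x_0$-degrees are the $\deg\phi_j$. By Lemma~\ref{lm:slice}, $\psi\otimes\co_\xi$ is then surjective.

Thus the zeros of $\det\psi_a$ in $\ce$ have codimension at least $2$. Hence every $\det\psi_a$ is a
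nonzero constant, and $\psi$ is an isomorphism.
\end{proof}

\section{Table}\label{sect:table}

\noindent
Table~\ref{tab} lists the surjective pairs with $\g$ simple, the order of $G^\sigma/G_0$ for the adjoint
group $G$, and the number $c$ given by Theorem~\ref{thm:count}. For Takiff algebras $c=1$, and $c$ is
multiplicative in direct sums. All fibres of $\pi$ are irreducible if and only if $c=1$. When $c>1$, it is
the largest number of components of a fibre; we have not determined this number for each individual
fibre other than the null-cone.

\begin{table}[htb]
\caption{The number of irreducible components of $\gN(\ka^*)$}\label{tab}
\begin{tabular}{|l|l|c|c|}\hline
$(\g,\g_0)$ & conditions & $[G^\sigma:G_0]$ & $c$ \\ \hline
$(\fsl_n,\so_n)$ & $n$ odd / even & 1 / 2 & 1 / 2 \\
$(\fsl_{2n},\fsp_{2n})$ & & 1 & 1 \\
$(\fsl_{n+m},\fsl_n\dotplus\fsl_m\dotplus\bbk)$ & $n=m$ & 2 & 2 \\
 & $n>m$ & 1 & $n-m+2$ \\ \hline
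$(\so_{n+m},\so_n\dotplus\so_m)$ & $n>m$, \ $nm$ odd / even & 1 / 2 & 1 / 2 \\
 & $n=m$ odd / even & 2 / 4 & 2 / 4 \\
$(\so_{2l},\gl_l)$ & $l$ even & 2 & 2 \\
 & $l$ odd & 1 & 4 \\ \hline
$(\fsp_{2n},\gl_n)$ & & 2 & 2 \\
$(\fsp_{2n+2m},\fsp_{2n}\dotplus\fsp_{2m})$ & $n>m$ / $n=m$ & 1 / 2 & 1 / 2 \\ \hline
$(\GR E7,\GR A7)$ & & 2 & 2 \\
other exceptional pairs & not in \eqref{four} & 1 & 1 \\ \hline
\end{tabular}
\end{table}

\begin{thebibliography}{99}

\bibitem{bk} W.~Borho, H.~Kraft, \"Uber Bahnen und deren Deformationen bei linearen Aktionen
reduktiver Gruppen, {\it Comment. Math. Helv.} {\bf 54} (1979), 61--104.

\bibitem{bkv} A.~Bouthier, D.~Kazhdan, Y.~Varshavsky, Perverse sheaves on infinite-dimensional stacks,
and affine Springer theory, {\it Adv. Math.} {\bf 408} (2022), 108572.

\bibitem{em} L.~Ein, M.~Musta\c t\u a, Inversion of adjunction for local complete intersection
varieties, {\it Amer. J. Math.} {\bf 126} (2004), 1355--1365; arXiv:math/0301164.

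\bibitem{he} S.~Helgason, Some results on invariant differential operators on symmetric spaces,
{\it Amer. J. Math.} {\bf 114} (1992), 789--811.

\bibitem{js} A.~Joseph, D.~Shafrir, Polynomiality of invariants, unimodularity and adapted pairs,
{\it Transform. Groups} {\bf 15} (2010), 851--882.

\bibitem{ko63} B.~Kostant, Lie group representations on polynomial rings, {\it Amer. J. Math.}
{\bf 85} (1963), 327--404.

\bibitem{kr} B.~Kostant, S.~Rallis, Orbits and representations associated with symmetric spaces,
{\it Amer. J. Math.} {\bf 93} (1971), 753--809.

\bibitem{lu} D.~Luna, Slices \'etales, {\it Bull. Soc. Math. France, M\'emoire} {\bf 33} (1973), 81--105.

\bibitem{mu} M.~Musta\c t\u a, Jet schemes of locally complete intersection canonical singularities
(with an appendix by D.~Eisenbud and E.~Frenkel), {\it Invent. Math.} {\bf 145} (2001), 397--424.

\bibitem{p07} D.~Panyushev, On the coadjoint representation of $\BZ_2$-contractions of reductive Lie
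algebras, {\it Adv. Math.} {\bf 213} (2007), 380--404; arXiv:math/0610493.

\bibitem{py} D.~Panyushev, O.~Yakimova, Takiff algebras with polynomial rings of symmetric invariants,
{\it Transform. Groups} {\bf 25} (2020), 609--624.

\bibitem{se} J.~Sekiguchi, The nilpotent subvariety of the vector space associated to a symmetric pair,
{\it Publ. RIMS Kyoto Univ.} {\bf 20} (1984), 155--212.

\bibitem{y14} O.~Yakimova, One-parameter contractions of Lie--Poisson brackets, {\it J. Eur. Math. Soc.}
{\bf 16} (2014), 387--407.

\bibitem{y17} O.~Yakimova, Symmetric invariants of $\BZ_2$-contractions and other semi-direct products,
{\it Int. Math. Res. Not.} (2017), no.~6, 1674--1716.

\end{thebibliography}

\end{document}
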